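\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\fL}{{\mathfrak L}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf COMPLETE SOLUTION OF} $aX^{4}-bY^{2}=1$ {\bf WHEN} $a$
{\bf IS AN EVEN SUM OF TWO SQUARES, AND FURTHER CASES OF WALSH'S CONJECTURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{quote}
{\footnotesize Using cyclotomic units and Hilbert reciprocity, we solve the
equation of the title for every $b$, provided that $a\not\equiv1\bmod4$ and
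that $a$ or $3a$ is a sum of two squares. We also treat a family in which $b$
or $3b$ is a norm from $\bbQ(\sqrt2)$. This proves Walsh's conjecture on
$(t+1)X^{4}-tY^{2}=1$ for explicit families containing
$\gg N/\sqrt{\log N}$ integers $t\leq N$. No hypothesis on class numbers is
needed.}
\end{quote}

\section{Introduction}

Let $a>1$ and $b\geq1$ be integers. We are concerned with the solutions in
positive integers of
\begin{equation}
\label{eq:ab}
aX^{4}-bY^{2}=1.
\end{equation}
A classical argument, recalled in Section~4, reduces this equation to
\begin{equation}
\label{eq:t}
(t+1)X^{4}-tY^{2}=1.
\end{equation}
For odd $n\geq1$, write
\[
\bigl(\sqrt{t+1}+\sqrt t\,\bigr)^{n}=V_{n}(t)\sqrt{t+1}+W_{n}(t)\sqrt t .
\]
Solving (\ref{eq:t}) means finding the squares among the $V_{n}(t)$. We have
$V_{1}(t)=1$, $V_{3}(m^{2}+m)=(2m+1)^{2}$ and $V_{7}(1)=13^{2}$. Walsh has
conjectured that there are no others (see \cite{W1,TVW,W2}).

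Akhtari \cite{Akh} proved that (\ref{eq:ab}) never has more than two solutions.
The conjecture itself was proved for $t=1$ by Ljunggren \cite{Lj}, for $t=2$ by
Bumby \cite{Bum}, for square $t$ by Chen and Voutier \cite{CV}, and for square
$t+1$ by Cohn \cite{Cohn} and by Bennett and Walsh \cite{BW}. The hypergeometric
method of \cite{CV} has led to two further results, both of which we shall use.

\begin{theorem}[Togb\'e, Voutier and Walsh \cite{TVW}]
\label{thm:TVW}
If $t>1$ and $k\geq1$, then $V_{4k+1}(t)$ is not a square.
\end{theorem}

\begin{theorem}[Bennett, Togb\'e and Walsh \cite{BTW}]
\label{thm:BTW}
If $t=m^{2}+m$ with $m\geq1$, then the solutions of $(\ref{eq:t})$ in positive
integers are $(1,1)$ and $(2m+1,4m^{2}+4m+3)$.
\end{theorem}

The difficulty therefore lies with the indices $n\equiv3\bmod4$. Recently Lin
and Luo found a proof for $t=1$ by means of Jacobi symbols. Walsh \cite{W2}
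describes their method and adapts it to $t=2$. His computations suggest that
it applies only when $t+1$ is $2$, $3$, $4$ or $6$ times a square, and he
leaves its validity open for $t>2$. Each of the infinite families mentioned so
far has $O(\sqrt N)$ members $t\leq N$.

Here we factor $V_{p}(t)$ in the $p$-th real cyclotomic field, for a prime
$p\equiv3\bmod4$. For any odd prime $p$, let
$G=(\bbZ/p\bbZ)^{*}/\{\pm1\}$, and let $R=\bbF_{2}[G]$ be its group ring, with
basis $(\sigma_{k})_{k\in G}$. Put
\[
T(k)=\#\Bigl\{1\leq j<\frac p2:\ \cos\frac{2\pi j}{p}<0,\ \
\cos\frac{2\pi jk}{p}<0\Bigr\}\bmod2
\]
and $T=\sum_{k\in G}T(k)\sigma_{k}$. In Section~3, we prove the following
criterion.

\begin{theorem}
\label{thm:crit}
Let $p\equiv3\bmod4$ be a prime and let $t\geq1$ with $8\nmid t$. Let $S$ be
the set of primes $\ell\neq p$ such that
\begin{itemize}
\item $\ell\equiv3\bmod4$ and $\ell$ divides $t+1$ to an odd power, if
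$4\nmid t$;
\item $\ell\equiv\pm3\bmod8$ and $\ell$ divides $t$ to an odd power, if
$t\equiv4\bmod8$.
\end{itemize}
If $V_{p}(t)$ is a square, then
\[
(1+\sigma_{8})\prod_{\ell\in S}(1+\sigma_{\ell})\cdot T=0\quad\mbox{in $R$.}
\]
\end{theorem}

When $S\subseteq\{3\}$, this relation fails for every such $p>7$. In Section~4,
we deduce our main results.

\begin{theorem}
\label{thm:t}
Let $t>1$ satisfy one of the following conditions:

{\rm (i)} $4\nmid t$, and $t+1$ or $3(t+1)$ is a sum of two squares;

{\rm (ii)} $t\equiv4\bmod8$, and $t$ or $3t$ is of the form $r^{2}-2s^{2}$.

\noindent
Then $(1,1)$ is the only solution of $(\ref{eq:t})$ in positive integers,
except for the solution $(2m+1,4m^{2}+4m+3)$ when $t=m^{2}+m$.
\end{theorem}

\begin{theorem}
\label{thm:ab}
Let $a$ and $b$ be positive integers satisfying one of the following
conditions:

{\rm (i)} $a\not\equiv1\bmod4$, and $a$ or $3a$ is a sum of two squares;

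{\rm (ii)} $a\equiv5\bmod8$, $b\not\equiv7\bmod8$, and $b$ or $3b$ is of the
form $r^{2}-2s^{2}$.

\noindent
Suppose that $aX^{2}-bY^{2}=1$ is solvable in positive integers, and let
$(u,v)$ be its least solution. Then $(\ref{eq:ab})$ is solvable if and only if
$u$ is a square. In that case its positive solutions are given by $X=\sqrt u$,
together with $X=(2m+1)\sqrt u$ if $bv^{2}=m^{2}+m$, and $X=13$ if
$(a,b)=(2,1)$.
\end{theorem}

Thus (\ref{eq:ab}) is solved for all $b$ when
$a=2,3,4,6,8,10,12,15,16,18,20,\ldots$. If (\ref{eq:ab}) is solvable with
$b=1$, then $a$ is a sum of two squares. So, for even $a$,
Theorem~\ref{thm:ab} carries the theorem of Chen and Voutier from $b=1$ to
arbitrary $b$. Theorem~\ref{thm:t}(i) contains the four families proposed in
\cite{W2}, and by Landau's theorem it covers $\gg N/\sqrt{\log N}$ values
$t\leq N$.

We do not prove the whole conjecture. Our method says nothing when $8\mid t$,
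and when $S$ contains primes other than $3$ we obtain only the necessary
condition of Theorem~\ref{thm:crit}.

The main obstacle in our approach is that the real cyclotomic field may have
even class number. We get around it with an argument of Thaine \cite{Th}.
Thaine's theorem was put to a similar use, for odd exponents, in
Mih\u{a}ilescu's proof of Catalan's conjecture \cite{Mih}. The comparison of
signs with $2$-adic square classes through the Hilbert symbol is familiar from
the study of unit signatures \cite{AF,DV}.

\section{Preliminaries}

\noindent
{\bf Notation.} Let $p$ be an odd prime and $\zeta=\exp(2\pi\sqrt{-1}/p)$. Put
$\eta_{i}=\zeta^{i}+\zeta^{-i}$, with indices read modulo $p$. Let
$K=\bbQ(\eta_{1})$, let $\cO=\bbZ[\eta_{1}]$ be its ring of integers, and let
$\fp$ be the prime of $K$ above $p$. We identify $G$ with the Galois group of
$K$ by $\sigma_{k}(\eta_{i})=\eta_{ik}$. The $\eta_{i}$ with $i\in G$ are units,
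and
\begin{equation}
\label{eq:eta}
\eta_{2i}=\eta_{i}^{2}-2,\qquad
\eta_{i}+\eta_{j}=\eta_{(i+j)/2}\,\eta_{(i-j)/2}.
\end{equation}
With $\tau=\sqrt{t+1}+\sqrt t$, we have
\[
V_{p}(t)=\frac{\tau^{p}+\tau^{-p}}{\tau+\tau^{-1}}=\prod_{i\in G}\alpha_{i},
\qquad\mbox{where }\alpha_{i}=4t+\eta_{i}^{2}.
\]
For distinct $i,j\in G$, the difference $\alpha_{i}-\alpha_{j}$ generates $\fp$.

For $c=\sum c_{i}\sigma_{i}\in R$, put $c^{*}=\sum c_{i}\sigma_{i}^{-1}$, and
for a family $(y_{i})_{i\in G}$ put $y^{c}=\prod_{c_{i}=1}y_{i}$. If $g$ is the
sum of the $\sigma_{i}$ with $\eta_{i}<0$, then
\begin{equation}
\label{eq:T}
T=g^{*}g=T^{*}.
\end{equation}
When $p\equiv3\bmod4$, the order of $G$ is odd and $R$ is a product of fields.

\vspace{3mm}

We write $(x,y)_{v}$ for the quadratic Hilbert symbol at a place $v$. In an
unramified extension of $\bbQ_{2}$, for integral $r$ and $s$, we have the
classical formulas
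\begin{equation}
\label{eq:hilb}
(1+2r,1+2s)=(-1)^{\Tr(rs)},\qquad(1+4r,2)=(-1)^{\Tr(r)},
\end{equation}
where $\Tr$ is the trace from the residue field to $\bbF_{2}$. Every non-zero
element of such a field can be written as $x=2^{n}y^{2}(1+2r)$ with $y$ a unit
and $r$ integral. The rule $\partial x=r\bmod2$ defines a homomorphism to the
residue field, which is compatible with further unramified extensions.
Collecting these maps over the primes of $K$ above $2$, we obtain an $R$-linear
map
\[
\partial:K^{*}/K^{*2}\longrightarrow\cO/2\cO .
\]
From now on, $\Tr$ is the trace from $\cO/2\cO$ to $\bbF_{2}$, and
$w_{i}=\eta_{i}^{-1}\bmod2$. Note that $\sigma_{2}$ acts on $\cO/2\cO$ by
squaring.

\begin{lemma}
\label{lem:symbol}
{\rm (i)} If $x,y\in K^{*}$ have even valuation at all primes above $2$, then
$\prod_{\fq\mid2}(x,y)_{\fq}=(-1)^{\Tr(\partial x\,\partial y)}$.

\noindent
{\rm (ii)} We have $\partial\eta_{i}=w_{i}$ and $\Tr(w_{i}w_{j})=T(j/i)$.
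\end{lemma}

\begin{proof}
Part (i) follows from (\ref{eq:hilb}). Since
$\eta_{2i}=\eta_{i}^{2}(1-2\eta_{i}^{-2})$, we have
$\partial\eta_{2i}=w_{i}^{2}=w_{2i}$. The symbol $(\eta_{i},\eta_{j})$ is trivial
at the odd primes, and its product over the real places is $(-1)^{T(j/i)}$. The
product formula now gives (ii).
\end{proof}

\begin{lemma}
\label{lem:unram}
The number $V_{p}(t)$ is never $p$ times a square. If it is a square and $p>3$,
then $p\nmid t+1$, each $\alpha_{i}$ has even valuation at every prime, and
$K(\sqrt{\alpha_{i}})/K$ is unramified at every place.
\end{lemma}

\begin{proof}
Suppose that $V_{p}(t)$ is a square or $p$ times a square. The $\alpha_{i}$ are
pairwise coprime away from $\fp$, so they have even valuation at all other
primes. They are totally positive, and $\alpha_{i}\equiv\eta_{i}^{2}\bmod4$.
Hence $K(\sqrt{\alpha_{i}})/K$ is unramified outside $\fp$, and the product
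formula gives $(\alpha_{i},\varepsilon)_{\fp}=1$ for every unit $\varepsilon$.
Take $\varepsilon=(\zeta^{m}-\zeta^{-m})/(\zeta-\zeta^{-1})\equiv m\bmod\fp$,
with $m$ a quadratic non-residue modulo $p$. It follows that
$v_{\fp}(\alpha_{i})$ is even, which settles the case $p=3$.

For $p>3$, the expression $\alpha_{1}=4(t+1)+(\zeta-\zeta^{-1})^{2}$ shows that
$v_{\fp}(\alpha_{1})$ is $1$ if $p\mid t+1$ and $0$ otherwise. So it is $0$, and
the lemma follows.
\end{proof}

For a homomorphism $\phi:K^{*}\to\bbF_{2}$, put
\[
x(\phi)=\sum_{i\in G}\phi(\eta_{i})\sigma_{i}^{-1},\qquad
y(\phi)=\sum_{i\in G}\phi(\alpha_{i})\sigma_{i}.
\]
Let $E\subseteq R$ be the set of all the $y(\phi)$. Any automorphism of
$\overline{\bbQ}$ over $K$ multiplies the numbers $\sqrt{\alpha_{i}}$ by
$(-1)^{e_{i}}$, for some $e\in E$. The next lemma takes the place of a
hypothesis on the class number. The first part of its proof is Thaine's
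argument \cite{Th}, carried out modulo squares.

\begin{lemma}
\label{lem:thaine}
Suppose that $p\equiv3\bmod4$, that $p>3$, and that $V_{p}(t)$ is a square.

\noindent
{\rm (i)} For $e\in E$ and $m\in G$, the product $\prod_{i}\eta_{im}^{e_{i}}$ is
a square in $K$.

\noindent
{\rm (ii)} We have $Te=0$ for all $e\in E$.

\noindent
{\rm (iii)} For $c\in TR$, the number $\alpha^{c}$ is a square in $K$.
\end{lemma}

\begin{proof}
Let $\ell\equiv1\bmod4p$ be a prime not dividing $V_{p}(t)$, and let $\xi$ be a
primitive $\ell$-th root of unity. Put
\[
\varepsilon=\prod_{r}\bigl(\zeta\xi^{r}+\zeta^{-1}\xi^{-r}\bigr),
\]
where $r$ runs over the non-zero squares modulo $\ell$. This is a unit of
$K(\sqrt\ell)$, and its norm to $K$ is $\eta_{\ell}/\eta_{1}=1$. So
$\varepsilon=\lambda/\lambda'$ for some $\lambda\in K(\sqrt\ell)$ with conjugate
$\lambda'$. Put $\kappa=\lambda\lambda'=\lambda^{2}/\varepsilon\in K$. Since
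$K(\sqrt\ell)/K$ is unramified outside $\ell$, the valuation of $\kappa$ is even
at each prime not above $\ell$.

Let $\fl$ be a prime of $K$ above $\ell$, and $\fL$ the prime of $K(\sqrt\ell)$
above $\fl$. The residue field is $\bbF_{\ell}$, and $\sqrt\ell$ is a
uniformizer at $\fL$. Therefore
\[
(-1)^{v_{\fl}(\kappa)}=(-1)^{v_{\fL}(\lambda)}\equiv\varepsilon
\equiv\eta_{1}^{(\ell-1)/2}\bmod\fL .
\]
By Lemma~\ref{lem:unram}, $(\kappa,\alpha_{j})_{v}=1$ for all $v\nmid\ell$. The
product formula thus shows that $\eta_{1}$ and $\alpha_{j}$ are both
non-residues at an even number of primes above $\ell$. If $\phi_{\fl}$ is the
quadratic character modulo $\fl$, with values in $\bbF_{2}$, this says that
\begin{equation}
\label{eq:orth}
\sum_{i\in G}\phi_{\fl}(\eta_{i})\phi_{\fl}(\alpha_{ij})=0
\qquad\mbox{for all $j\in G$.}
\end{equation}

As $\prod\alpha_{i}$ is a square, sums of this shape do not change when every
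$\eta_{i}$ is replaced by $-\eta_{i}$. Choose the sign for which $\pm\eta_{1}$
has norm $1$, and let $H\subset K^{*}/K^{*2}$ be generated by its conjugates and
the $\alpha_{i}$. The non-trivial classes which become squares in
$K(\sqrt{-1},\sqrt{-p})=\bbQ(\zeta,\sqrt{-1})$ are those of $-1$ and $\pm p$.
Their norms are not squares, so they do not lie in $H$. By Kummer theory and
Chebotarev's theorem, every homomorphism $H\to\bbF_{2}$ is the restriction of
some $\phi_{\fl}$. Hence (\ref{eq:orth}) gives $x(\phi)y(\phi)=0$ for every
$\phi:K^{*}\to\bbF_{2}$.

Project $x$ and $y$ to one of the fields of which $R$ is the product. We obtain
two additive maps whose kernels cover the group of all $\phi$. A group is not
the union of two proper subgroups, so one of the two maps vanishes. Therefore
\[
x(\phi)\,e=0\qquad\mbox{for all $\phi$ and all $e\in E$.}
\]
The coefficient of $\sigma_{m}^{-1}$ here is $\phi(\prod_{i}\eta_{im}^{e_{i}})$,
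which proves (i). When $\phi$ is the sign, $x(\phi)=g^{*}$, so (ii) follows from
(\ref{eq:T}). Finally, $\phi(\alpha^{c})$ is the coefficient of $\sigma_{1}$ in
$c^{*}y(\phi)$. For $c\in TR$ we have $c^{*}\in TR$, and so (ii) implies (iii).
\end{proof}

\begin{lemma}
\label{lem:seven}
If $t>1$, then $V_{7}(t)$ is not a square.
\end{lemma}

\begin{proof}
Suppose that it is. For $p=7$ we have $T=\sigma_{2}+\sigma_{3}$. Each $e\in E$
has an even number of non-zero coefficients, so $e=Te=0$. Hence $\alpha_{1}$ is
the square of an element of $\cO$. The conjugates $\beta_{1},\beta_{2},\beta_{3}$
of this element satisfy $2\sqrt t<|\beta_{i}|<2\sqrt{t+1}$. The numbers
$\prod_{i<j}(\beta_{i}+\beta_{j})$ and $\prod_{i<j}(\beta_{i}-\beta_{j})$ are
rational integers with product $\pm7$. In particular, the $\beta_{i}$ cannot all
have the same sign.

So two of the $|\beta_{i}-\beta_{j}|$ exceed $4\sqrt t$. The third exceeds
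$1/(4\sqrt{t+1})$, since $|\alpha_{i}-\alpha_{j}|>1$. Thus $4t<7\sqrt{t+1}$ and
$t\leq3$. But $V_{7}(2)=881$ and $V_{7}(3)=2521$ are not squares.
\end{proof}

\begin{lemma}
\label{lem:descent}
Let $L/K$ be a finite extension generated by square roots of elements of $K$,
and let $Z\in L^{*}$. Suppose that, for each $\gamma\in{\rm Gal}(L/K)$, the
number $Z\gamma(Z)$ is a square in the fixed field of $\gamma$. Then
$Z\in K^{*}L^{*2}$.
\end{lemma}

\begin{proof}
The extension $L(\sqrt Z)/K$ is Galois. By hypothesis, each of its automorphisms
$\gamma$ fixes $\sqrt Z\,\gamma(\sqrt Z)$, so that $\gamma^{2}=1$. The Galois
group is therefore elementary abelian, and $L(\sqrt Z)=L(\sqrt z)$ for some
$z\in K^{*}$.
\end{proof}

Our last lemma concerns $T$ alone. Its proof is a version, in characteristic
$2$, of the proof by residues of the reciprocity law for Dedekind sums.

\begin{lemma}
\label{lem:nonzero}
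If $p\equiv3\bmod4$ and $p>7$, then $(1+\sigma_{3})(1+\sigma_{8})T\neq0$.
\end{lemma}

\begin{proof}
For any odd prime $p>3$, the coefficient of $\sigma_{k}$ in this element is
\[
\Lambda_{p}(k)=T(k)+T(k/3)+T(k/8)+T(k/24).
\]
We work in $\bbF_{2}(z)$, with $x=z+z^{-1}$ and
$x_{m}=z^{m}+z^{-m}\in\bbF_{2}[x]$. Then $x_{2m}=x_{m}^{2}$ and
$x_{3}=x(1+x)^{2}$, and $x_{m}\equiv x\bmod x^{2}$ for odd $m$. For an odd
integer $n$, put
\[
\Psi_{n}=\Psi_{-n}=z^{(1-n)/2}\,\frac{1+z^{n}}{1+z}\in\bbF_{2}[x].
\]
Since $z\,dx/dz=x$, logarithmic differentiation gives
\begin{equation}
\label{eq:logder}
\frac{x\Psi_{n}'(x)}{\Psi_{n}(x)}=\frac1{1+z^{n}}+\frac1{1+z}+\frac{n-1}2 .
\end{equation}

Let $\Sigma_{n}(\varphi)$ be the sum of the values of $\varphi\in\bbF_{2}(x)$ at
the roots of $\Psi_{n}$. We have $\cO/2\cO=\bbF_{2}[x]/(\Psi_{p})$, so
$T(j/i)=\Sigma_{p}(1/(x_{i}x_{j}))$ by Lemma~\ref{lem:symbol}(ii). Put
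$f=1/x+1/x_{3}=x/(1+x)^{2}$. For $k=2,4,8,\ldots$ we then have
$\Lambda_{p}(k)=\Sigma_{p}(\varphi_{k})$, where
\[
\varphi_{2}=\frac f{x^{2}}+\frac{f^{4}}x,\qquad
\varphi_{4}=\frac f{x^{4}}+\frac{f^{2}}x,\qquad
\varphi_{k}=\frac f{x^{k}}+\frac f{x^{k/8}}\quad(k\geq8).
\]
Each $\varphi_{k}$ vanishes at infinity. It has a pole of order exactly $k-1$ at
$x=0$, a pole of order at most $8$ at $x=1$, and no other poles.

Now let $p$ be as in the lemma. Choose $n\in\{-1,-5,7,-13\}$ with
$p\equiv n\bmod24$. Write $p-n=2Mm$, where $M\geq4$ is a power of $2$ and $m$ is
an odd multiple of $3$. By (\ref{eq:logder}),
\[
\Delta:=\frac{x\Psi_{p}'}{\Psi_{p}}+\frac{x\Psi_{n}'}{\Psi_{n}}
=\frac{x_{m}^{M}}{x_{n+Mm}+x_{m}^{M}} .
\]
As $n+Mm$ is prime to $6$, the function $\Delta$ vanishes to order exactly $M-1$
at $x=0$, and to order at least $2M\geq8$ at $x=1$. Apply the residue theorem to
$\varphi_{k}\Delta\,dx/x$. It shows that
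$\Sigma_{p}(\varphi_{k})+\Sigma_{n}(\varphi_{k})$ is the constant term of
$\varphi_{k}\Delta$ at $x=0$. Writing $\Lambda_{1}=0$, we obtain
\[
\Lambda_{p}(M)=\Lambda_{|n|}(M)+1\qquad\mbox{and}\qquad
\Lambda_{p}(2)=\Lambda_{|n|}(2).
\]

The element $(1+\sigma_{3})(1+\sigma_{8})$ is zero for the primes $5$ and $7$.
So $\Lambda_{p}(M)=1$ if $n\neq-13$. For the prime $13$, the negative cosines
are those with $j=4,5,6$, and we find that $T(2)=T(1/4)=T(1/12)=1$ and
$T(2/3)=T(5)=0$. So $\Lambda_{p}(2)=\Lambda_{13}(2)=1$ if $n=-13$.
\end{proof}

\section{Proof Of Theorem~\ref{thm:crit}}

For $p=3$ we have $1+\sigma_{8}=0$, so we may assume that $p\geq7$. Suppose that
$V_{p}(t)$ is a square, and put
\[
\Phi_{0}=\prod_{\ell\in S}(1+\sigma_{\ell}),\qquad\Phi=(1+\sigma_{2})\Phi_{0}.
\]
Recall that, for a prime $\ell\neq p$, the automorphism $\sigma_{\ell}$ fixes
each prime of $K$ above $\ell$.

We shall use three simple facts about $R$. The elements $1+\sigma_{k}$ and
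$(1+\sigma_{k})^{*}$ differ by a unit. Since $R$ is a product of fields,
repetitions of a factor may be removed from a vanishing product. And an element
is zero if the coefficient of $\sigma_{1}$ vanishes in all of its multiples.

\subsection{The Case $4\nmid t$}

Put $A=t+1$. By Lemma~\ref{lem:unram}, $p\nmid A$, so $F=K(\sqrt{Ap})$ is a
totally real quadratic extension of $K$. Let
$\theta_{1}=(\zeta-\zeta^{-1})/\sqrt{-p}\in K$ and
$\theta_{i}=\sigma_{i}(\theta_{1})$. These numbers are units away from $\fp$, and
\begin{equation}
\label{eq:theta}
p\theta_{i}^{2}=4-\eta_{i}^{2},\qquad\theta_{2i}=\pm\eta_{i}\theta_{i},
\end{equation}
with a sign independent of $i$. In $F$, define
\[
\xi_{i}=\frac{\sqrt{Ap}}{p\,\theta_{i}},\qquad\nu_{i}=1+2\xi_{i}.
\]
Then $\xi_{i}^{2}=A/(4-\eta_{i}^{2})$ and
$N_{F/K}(\nu_{i})=-\alpha_{i}/(p\theta_{i}^{2})$.

Let $c\in(1+\sigma_{2})TR$. It has an even number of non-zero coefficients, so
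$N_{F/K}(\nu^{c})$ is a square in $K$ by Lemma~\ref{lem:thaine}(iii). By
Lemma~\ref{lem:descent}, there is a $d\in K^{*}$ with
\[
\nu^{c}\in d\,F^{*2}.
\]
We determine the behaviour of $d$ at the places of $K$ other than $\fp$.

\vspace{2mm}

(a) In every real embedding of $F$ we have $|2\xi_{i}|>1$, so $\nu_{i}$ has the
sign of $\xi_{i}$. Hence $d\,\theta^{c}$ is totally positive.

(b) Let $\fq\nmid2p$, with $v_{\fq}(A)$ even. Then $F/K$ is unramified at $\fq$.
The number $\nu_{i}$ and its conjugate are integral at $\fq$, their sum is $2$,
and their product has even valuation. So each of them has even valuation at the
primes above $\fq$, and $v_{\fq}(d)$ is even.

(c) Let $\fq\nmid2p$, with $v_{\fq}(A)$ odd. Then $\nu_{i}\equiv1$ modulo the
prime above $\fq$, so $d$ is a square in $K_{\fq}(\sqrt{Ap})$. That is,
$d\in\{1,Ap\}K_{\fq}^{*2}$.

(d) Let $\fq\mid2$, with $A\equiv3\bmod4$. Then $Ap\equiv1\bmod4$, so $F/K$ is
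unramified at $\fq$. Also $\xi_{i}^{2}\equiv w_{i}^{2}$, and so
$\xi_{i}\equiv w_{i}\bmod2$. Hence $\partial d=\sum c_{i}w_{i}=c\,w_{1}$.

(e) Let $\fq\mid2$, with $A$ even. By Hensel's lemma, $X^{2}-X+\xi_{i}^{2}$ has a
root $P_{i}\equiv1-\xi_{i}^{2}\bmod4$ in $K_{\fq}$. We have
$\nu_{i}=P_{i}(1+\xi_{i}/P_{i})^{2}$, and therefore
$d\in P^{c}\{1,Ap\}K_{\fq}^{*2}$. Since $\partial P_{i}=(A/2)w_{i}^{2}$, we
obtain
\[
\partial d=(A/2)\,\sigma_{2}c\,w_{1}+\epsilon,
\]
where $\epsilon\in\cO/2\cO$ is $0$ or $1$ modulo each $\fq$. In particular,
$(1+\sigma_{2})\epsilon=0$.

\vspace{2mm}

Let $D\in K^{*}/K^{*2}$ be the image of $d$ under $\Phi$. Properties (b) and (c)
are preserved by products and by $G$, so they hold for $D$. The factors of
$\Phi$ give us more.

If $\fq$ lies above $\ell\in S$, then $\sigma_{\ell}$ acts on $K_{\fq}$ and fixes
$Ap$, so $D$ is a square in $K_{\fq}$. The extension $K_{\fp}/\bbQ_{p}$ has odd
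degree, so each of the four square classes of $K_{\fp}$ meets $\bbQ_{p}$ and is
fixed by $\sigma_{2}$. Thus $D$ is a square in $K_{\fp}$. At the primes above
$2$, the factor $1+\sigma_{2}$ makes the valuation of $D$ even, and (d) and (e)
give
\[
\partial D=\delta\,\sigma\,\Phi c\,w_{1}.
\]
Here $\delta=0$ if $4\mid A$ and $\delta=1$ otherwise, and
$\sigma\in\{\sigma_{1},\sigma_{2}\}$ depends only on $A$. Finally, by (a) and
(\ref{eq:theta}), $D$ has the same sign as the unit $\eta^{\Phi_{0}c}$ at every
real place.

Let $D'$ be obtained in the same way from $c'\in(1+\sigma_{2})TR$. Then
$(D,D')_{\fq}=1$ at every odd prime $\fq$. The only case not covered above is
that of (c) with $\fq$ above a prime $\ell\equiv1\bmod4$, and there
$(Ap,Ap)_{\fq}=(Ap,-1)_{\fq}=1$.

The symbols $(D,D')$ and $(\eta^{\Phi_{0}c},\eta^{\Phi_{0}c'})$ thus agree at all
places not above $2$. By the product formula and Lemma~\ref{lem:symbol},
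\[
\delta\Tr\bigl((\Phi c\,w_{1})(\Phi c'w_{1})\bigr)
=\Tr\bigl((\Phi_{0}c\,w_{1})(\Phi_{0}c'w_{1})\bigr).
\]
For $r,s\in R$, Lemma~\ref{lem:symbol}(ii) shows that $\Tr((rw_{1})(sw_{1}))$ is
the coefficient of $\sigma_{1}$ in $rs^{*}T$. Also
$(1+\sigma_{2})(1+\sigma_{2})^{*}=\sigma_{2}+\sigma_{2}^{-1}$. Hence the
coefficient of $\sigma_{1}$ in
\[
c\,c'^{*}\,\Phi_{0}\Phi_{0}^{*}\,
\bigl(1+\delta(\sigma_{2}+\sigma_{2}^{-1})\bigr)\,T
\]
vanishes for all $c,c'\in(1+\sigma_{2})TR$. By the three facts about $R$,
\[
(1+\sigma_{2})\bigl(1+\delta(\sigma_{2}+\sigma_{2}^{-1})\bigr)\Phi_{0}T=0.
\]
Since $1+\sigma_{8}=\sigma_{2}(1+\sigma_{2})(1+\sigma_{2}+\sigma_{2}^{-1})$, the
theorem follows in this case.

\subsection{The Case $t\equiv4\bmod8$}

Let $L$ be generated over $K$ by the square roots of all the $\alpha_{i}$. It is
Galois over $\bbQ$, and unramified over $K$ by Lemma~\ref{lem:unram}. As $G$ is
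cyclic of odd order and ${\rm Gal}(L/K)$ is a $2$-group, we can lift $G$ to a
subgroup of ${\rm Gal}(L/\bbQ)$. Put $\rho_{1}=(\eta_{1}+\sqrt{\alpha_{1}})/2$ and
$\rho_{i}=\sigma_{i}(\rho_{1})$. The roots of $X^{2}-\eta_{i}X-t$ are $\rho_{i}$
and $\bar\rho_{i}=-t/\rho_{i}$. With $h_{ij}=\eta_{i}+\eta_{j}$, we have
\begin{equation}
\label{eq:rho}
(\rho_{i}+\rho_{j})(\rho_{i}+\bar\rho_{j})=h_{ij}\rho_{i},\qquad
\bar\rho_{i}+\bar\rho_{j}=-\frac{t\,(\rho_{i}+\rho_{j})}{\rho_{i}\rho_{j}},
\end{equation}
and these identities hold however the roots are labelled.

Fix $c\in\Phi TR$. Let $\Gamma$ be the set of ordered pairs $(i,j)\in G\times G$
with $c_{j/i}=1$, and put
\[
Z=\prod_{(i,j)\in\Gamma}(\rho_{i}+\rho_{j})\in L^{*}.
\]
We shall show that the square class of $Z$ comes from $K$, and then pair it with
$2$.

Call $s\in R$ \emph{admissible} if $\Phi Ts=0$. The elements of $E$ are
admissible by Lemma~\ref{lem:thaine}(ii), and so is $\sum_{i}\sigma_{i}$. For
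admissible $s$ we have $cs=c^{*}s=0$. Applying this to $s$ and to
$s+\sum_{i}\sigma_{i}$, we obtain the following parity rule.

\begin{quote}
(P) Let $s$ be admissible, $i\in G$ and $\epsilon\in\bbF_{2}$. The number of $j$
with $s_{j}=\epsilon$ and $(i,j)\in\Gamma$ is even, and so is the number of $j$
with $s_{j}=\epsilon$ and $(j,i)\in\Gamma$.
\end{quote}

\noindent
We call $(s_{i},s_{j})$ the \emph{type} of the pair $(i,j)$. By (P), $\Gamma$
contains an even number of pairs of each type.

\vspace{2mm}

\emph{Step 1: $Z\in zL^{*2}$ for some $z\in K^{*}$.} Let
$\gamma\in{\rm Gal}(L/K)$. There is an $e\in E$ such that $\gamma$ interchanges
$\rho_{i}$ and $\bar\rho_{i}$ exactly when $e_{i}=1$. By (\ref{eq:rho}), a pair
$(i,j)$ contributes
\[
(\rho_{i}+\rho_{j})^{2},\qquad h_{ij}\rho_{i},\qquad h_{ij}\rho_{j}\qquad
\mbox{or}\qquad-\frac{t\,(\rho_{i}+\rho_{j})^{2}}{\rho_{i}\rho_{j}}
\]
to $Z\gamma(Z)$, according as its type for $e$ is $(0,0)$, $(0,1)$, $(1,0)$ or
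$(1,1)$.

The contributions of the first kind are squares of elements fixed by $\gamma$.
In those of the second and third kinds, the factors $\rho_{i}$ are fixed by
$\gamma$, and by (P) each occurs an even number of times. Up to a square in $K$,
the product of the factors $h_{ij}$ is
\[
\prod_{k\neq1,\ c_{k}=1}\ \prod_{i\in G}
\bigl(\eta_{i(1+k)/2}\,\eta_{i(1-k)/2}\bigr)^{e_{i}+e_{ik}},
\]
by (\ref{eq:eta}). This is a square in $K$ by Lemma~\ref{lem:thaine}(i).

Let $N$ be the number of pairs of type $(1,1)$, and let $n_{i}$ be the number of
times that $i$ occurs as a coordinate of such a pair. These numbers are even, and
$\sum n_{i}=2N$. These pairs therefore contribute $t^{N}Q^{2}$, where
\[
Q=\prod_{\mbox{\scriptsize type }(1,1)}(\rho_{i}+\rho_{j})\,
\prod_{i}\rho_{i}^{-n_{i}/2}.
\]
By (\ref{eq:rho}),
\[
\frac{\gamma(Q)}Q=(-t)^{N}\prod_{i}\rho_{i}^{-n_{i}}\cdot
\prod_{i}\Bigl(\frac{\rho_{i}^{2}}{-t}\Bigr)^{n_{i}/2}=1.
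\]
So $Z\gamma(Z)$ is a square in the fixed field of $\gamma$, and
Lemma~\ref{lem:descent} provides $z$.

\vspace{2mm}

\emph{Step 2: $(z,2)_{v}=1$ for $v\nmid2$.} This is clear at the real places. Let
$\fq$ be a prime of $K$ above $\ell$, and let $\fQ$ be a prime of $L$ above
$\fq$. Since $L/K$ is unramified, $v_{\fq}(z)\equiv v_{\fQ}(Z)\bmod2$. By
(\ref{eq:eta}), each $h_{ij}$ is a unit or twice a unit. If $\ell\nmid2t$, then
(\ref{eq:rho}) shows that $v_{\fQ}(Z)=0$, and the symbol is trivial.

Now let $\ell\mid t$, allowing $\ell=2$ for the moment. Exactly one of $\rho_{i}$
and $\bar\rho_{i}$ lies in $\fQ$, and the other is congruent to $\eta_{i}$. Define
$s\in R$ by taking $s_{i}=1$ when $\rho_{i}\in\fQ$. If $\sigma\in G$ fixes $\fq$,
then $\gamma\sigma$ fixes $\fQ$ for some $\gamma\in{\rm Gal}(L/K)$, and so
$(1+\sigma)s\in E$. Taking $\sigma=\sigma_{\ell}$, or $\sigma=\sigma_{2}$ when
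$\ell=p$, we deduce from Lemma~\ref{lem:thaine}(ii) that
\begin{equation}
\label{eq:adm}
\mbox{$s$ is admissible if $\ell\in S\cup\{2,p\}$.}
\end{equation}

For odd $\ell$, the number $\rho_{i}+\rho_{j}$ is a unit at $\fQ$ unless
$s_{i}=s_{j}=1$. In that case it has the same valuation as $t$, by
(\ref{eq:rho}). Hence
\[
v_{\fq}(z)\equiv v_{\fq}(t)\sum_{(i,j)\in\Gamma}s_{i}s_{j}\bmod2 .
\]
If $\ell\in S\cup\{p\}$, the sum is even by (P). For any other odd $\ell$, either
$v_{\fq}(t)$ is even or $2$ is a square in $\bbQ_{\ell}$. In each case
$(z,2)_{\fq}=1$.

\vspace{2mm}

\emph{Step 3: the primes above $2$.} Let $\fq\mid2$. By Hensel's lemma,
$X^{2}-\eta_{i}X-t$ has a root $r_{i}\equiv\eta_{i}\bmod4$ in $K_{\fq}$. So
$L_{\fQ}=K_{\fq}$, and $\rho_{i}$ is $r_{i}$ or $-t/r_{i}$ according as $s_{i}=0$
or $1$. By (\ref{eq:rho}), the quotient $(\rho_{i}+\rho_{j})/(r_{i}+r_{j})$ equals
\[
1,\qquad h_{ij}r_{i},\qquad h_{ij}r_{j}\qquad\mbox{or}\qquad-t\,r_{i}r_{j}
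\]
up to a square, according to the type of $(i,j)$. By (\ref{eq:adm}) and (P), the
number $-t$ and each $r_{i}$ occur to an even power in the product over $\Gamma$.
Furthermore,
\[
(r_{i}+r_{j})\Bigl(1-\frac t{r_{i}r_{j}}\Bigr)=h_{ij}.
\]
Up to a square in $K_{\fq}$, then, $z$ is the product of
$\prod_{\Gamma}(1-t/(r_{i}r_{j}))$ and some of the $h_{ij}$.

The numbers $\eta_{2i}=\eta_{i}^{2}-2$, including $\eta_{0}=2$, are norms from
$K(\sqrt2)$. By (\ref{eq:eta}), so is every $h_{ij}$, and hence
$(h_{ij},2)_{\fq}=1$. Since $t/4$ is odd, (\ref{eq:hilb}) now gives
\[
\prod_{\fq\mid2}(z,2)_{\fq}=(-1)^{n},\qquad
n=\sum_{(i,j)\in\Gamma}\Tr(w_{i}w_{j})=|G|\sum_{k\in G}c_{k}T(k).
\]

By Step~2 and the product formula, $n=0$. As $|G|$ is odd, the coefficient of
$\sigma_{1}$ in $cT$ vanishes for every $c\in\Phi TR$. Thus $\Phi T^{2}=0$, and so
$\Phi T=0$. Since $1+\sigma_{2}$ divides $1+\sigma_{8}$, the proof of
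Theorem~\ref{thm:crit} is complete. \qed

\section{Proof Of Theorems~\ref{thm:t} And \ref{thm:ab}}

Let $a>1$, and let $(u,v)$ be the least solution of $aX^{2}-bY^{2}=1$ in positive
integers. Consider the positive numbers $X\sqrt a+Y\sqrt b$ with $X,Y\in\bbZ$ and
$aX^{2}-bY^{2}=1$. Together with the positive units of norm $1$ in
$\bbZ[\sqrt{ab}]$, they form a discrete, and hence cyclic, group. Since $a>1$,
those units have index $2$ in it. The positive solutions therefore come from the
odd powers of $u\sqrt a+v\sqrt b$. Putting $t=bv^{2}=au^{2}-1$, we see that their
first coordinates are the numbers
\[
U_{n}=uV_{n}(t),\qquad n=1,3,5,\ldots.
\]

The following descent is known; compare \cite{Rot}, \cite{Cohn} and
\cite[Lemma~2.10]{CV}.

\begin{lemma}
\label{lem:reduce}
If $U_{n}$ is a square, then $u$ is a square and $V_{p}(t)$ is a square for every
prime $p\mid n$.
\end{lemma}

\begin{proof}
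Write $n=ps$ with $p$ prime, and put $t'=aU_{s}^{2}-1$. Then
$U_{n}=U_{s}V_{p}(t')$. As $V_{p}$ is a polynomial with integer coefficients,
$V_{p}(t')\equiv V_{p}(-1)=\pm p\bmod U_{s}$. So $V_{p}(t')$ is a square or $p$
times a square. By Lemma~\ref{lem:unram} it is a square, and hence so is $U_{s}$.
By repeating this step, we find that $U_{s}$ is a square for every $s\mid n$. Now
take $s=1$ and $s=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
Suppose that (\ref{eq:t}) has a positive solution other than $(1,1)$. By
Lemma~\ref{lem:reduce}, $V_{p}(t)$ is a square for some odd prime $p$.
Theorem~\ref{thm:TVW} shows that $p\equiv3\bmod4$. Under either (i) or (ii), the
set $S$ of Theorem~\ref{thm:crit} is contained in $\{3\}$, so
$(1+\sigma_{3})(1+\sigma_{8})T=0$. Lemma~\ref{lem:nonzero} gives $p\leq7$, and
Lemma~\ref{lem:seven} excludes $p=7$. Hence $V_{3}(t)=4t+1$ is a square and
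$t=m^{2}+m$. Theorem~\ref{thm:BTW} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
By Lemma~\ref{lem:reduce}, equation (\ref{eq:ab}) is solvable if and only if $u$
is a square, say $u=x_{0}^{2}$. Its solutions then have $X=x_{0}X'$, where $X'$
runs over the first coordinates of the solutions of (\ref{eq:t}) for
$t=bv^{2}=ax_{0}^{4}-1$. If $t=1$, then $(a,b)=(2,1)$, and $X=1$ or $13$ by
Ljunggren's theorem \cite{Lj}. So let $t>1$.

In case (i), $t+1=ax_{0}^{4}\not\equiv1\bmod4$, and $t+1$ or $3(t+1)$ is a sum of
two squares. In case (ii), $x_{0}$ is odd, for otherwise $bv^{2}\equiv-1\bmod8$
and $b\equiv7\bmod8$. So $t\equiv4\bmod8$, and $t=bv^{2}$ or $3t$ is of the form
$r^{2}-2s^{2}$. In both cases the result follows from Theorem~\ref{thm:t}.
\end{proof}

\end{document}
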